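\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}

\title{Simple singularities of type $E$ and a root system inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
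Romano and Thorne bounded the average size of the 2-Selmer sets in the families of curves attached to the diagrams $E_7$ and $E_8$. They deduced that a positive proportion of these curves fail the Hasse principle for integral points. Their proof relies on a computer analysis of more than ten thousand regions in the cusp of a fundamental domain. We give a short proof that can be checked by hand, in which the whole cusp is controlled by one inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background.}
The simple plane curve singularities of types $E_7$ and $E_8$ have versal deformations
\begin{align}
y^3 &= x^3y+c_{10}x^2+x(c_2y^2+c_8y+c_{14})+c_6y^2+c_{12}y+c_{18},\label{E7}\\
y^3 &= x^5+y(c_2x^3+c_8x^2+c_{14}x+c_{20})+c_{12}x^3+c_{18}x^2+c_{24}x+c_{30}.\label{E8}
\end{align}
Their smooth members have genus 3 and 4 respectively. Thorne \cite{Tho13} related 2-descent on these curves to the orbits of a representation $(G,V)$ built from the corresponding Lie algebra. He counted the orbits in type $E_6$ in \cite{Tho15}, and Romano and Thorne \cite{RT} treated $E_7$ and $E_8$.

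The hardest step in \cite{RT} is to show that the cusp contributes negligibly to the count. The cusp is cut into 1429 pieces for $E_7$ and 9437 pieces for $E_8$, and a computer checks a system of inequalities for each piece. Romano and Thorne ask for an argument that avoids this. Laga \cite{Lag} later bounded the average size of the full 2-Selmer group of the Jacobian. His proof uses the same computation, and he repeats the question. The framework of Bhargava, Shankar and Wang \cite{BSW} also takes combinatorial conditions on the cusp as an input. We know of no earlier proof of the theorems below that avoids the computation.

\paragraph{The results of this paper.}
We treat the two families together, with the following constants.
\[
\begin{array}{c|ccccc}
 & \text{equation} & r & m & n & d\\ \hline
\text{Case }\mathbf{E_7} & \eqref{E7} & 7 & 2 & 70 & 126\\
\text{Case }\mathbf{E_8} & \eqref{E8} & 8 & 1 & 128 & 240
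\end{array}
\]
Let $B$ be the affine space over $\Z$ with the $r$ coordinates $c_i$, whose indices $i$ sum to $n$. Let $X\to B$ be the family of affine curves, and put $\Ht(b)=\max_i|c_i(b)|^{d/i}$. If $b$ is a point over a field and $X_b$ is smooth, let $Y_b$ be its smooth completion and $J_b$ the Jacobian of $Y_b$. The curve $Y_b$ has $m$ points at infinity $P_1,\dots,P_m$, all rational.

Let $\cF_0$ be the set of $b\in B(\Z)$ for which $X_b$ is smooth over $\Q$. A subset $\cF\subset\cF_0$ is \emph{defined by congruence conditions} if it is cut out by finitely many conditions $b\in U_p$, at distinct primes $p$, with $U_p\subset B(\Z_p)$ non-empty, open and compact. We write $\cF(a)=\{b\in\cF:\Ht(b)<a\}$.

Let $\delta:J_b(k)\to H^1(k,J_b[2])$ be the Kummer map. For $b\in\cF_0$, the \emph{2-Selmer set} $\Sel_2(Y_b)$ consists of the classes in $H^1(\Q,J_b[2])$ which, over each completion $k$ of $\Q$, have the form $\delta(Q-P_1)$ with $Q\in Y_b(k)$. We call the classes $\delta(P_i-P_1)$ \emph{trivial}. There are at most $m$ of them.

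We prove the two main theorems of \cite{RT}, numbered 1.3 and 1.4 there, including the refinements given in \cite[\S5]{RT}.

\begin{theorem}\label{thm:selmer}
\begin{enumerate}
\item If $\cF\subset\cF_0$ is defined by congruence conditions, then
\[ \limsup_{a\to\infty}\frac{1}{\#\cF(a)}\sum_{b\in\cF(a)}\#\Sel_2(Y_b)<\infty. \]
\item Given $\epsilon>0$, one can choose $\cF$ so that this upper limit is less than $m+\epsilon$, and so that the $b$ for which $\Sel_2(Y_b)$ contains only trivial classes have lower density greater than $1-\epsilon$ in $\cF$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:points}
Given $\epsilon>0$, there is a subset $\cF\subset\cF_0$ defined by congruence conditions such that $X_b(\Z_p)\neq\emptyset$ for all $b\in\cF$ and all primes $p$, and
\[ \liminf_{a\to\infty}\frac{\#\{b\in\cF(a):X_b(\Z_{(2)})=\emptyset\}}{\#\cF(a)}>1-\epsilon. \]
In particular, the same inequality holds with $\Z$ in place of $\Z_{(2)}$.
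\end{theorem}

\paragraph{Methodology.}
Like \cite{RT}, we start from the orbit parametrization of \cite{Tho13}, recalled in Theorems \ref{thm:invariants} and \ref{thm:thorne}. Apart from this we quote only standard results on algebraic groups and curves. No result of \cite{Tho15}, \cite{RT} or \cite{Lag} is assumed.

The main new step is Proposition \ref{prop:key}. In the cusp there is a surplus of lattice points, measured by a sum over the weights of $V$. The cusp also has small volume, measured by a sum over the roots of $G$. We show that the first sum is at most a fixed proper fraction of the second. The weak inequality holds because a regular semisimple vector commutes with no non-zero nilpotent element. If equality held, a quadratic identity and a concavity argument would force the vector to be conjugate into a Kostant section.

Given this inequality, the orbit count follows from Fatou's lemma, with no subdivision of the cusp and no error terms. The local arguments also become shorter. A ramified quadratic twist replaces the calculation of regular models and component groups in \cite{RT}, and two explicit Artin--Schreier covers replace the \texttt{magma} calculation at the prime 2.

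Several ideas are borrowed. The overall strategy is that of \cite{Tho15,RT}, and rests on the averaging method of Bhargava and Shankar \cite{BS}. We use that method in adelic form (compare \cite{Poo}), estimating the resulting theta integral in the manner of Weil \cite{Wei}. Lemmas \ref{lem:reducible}, \ref{lem:measure}, \ref{lem:compact}, \ref{lem:global} and \ref{lem:soluble} are versions of steps in \cite{Tho15,RT}, proved again here. The dimension count in Proposition \ref{prop:key} resembles the one for Hessenberg varieties \cite{GKM}, and its equality case is analogous to the study of local minima on moduli spaces of Higgs bundles begun in \cite{Hit}. That the points of a ramified twist reduce to fixed points is familiar from \cite{Sto}.

\paragraph{Notation.}
For $t\in\R$ we put $t_+=\max(t,0)$. The letter $k$ denotes a field of characteristic 0, and $\A$ denotes the adeles of $\Q$. Centralizers are written $Z_G(v)$ in a group and $\fz_\fh(v)$ in a Lie algebra.

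\section{The stable grading}

In this section we recall the representation $(G,V)$ and prove the inequality that will control the cusp.

\subsection{The representation and its invariants}

Let $H$ be the split adjoint group over $\Q$ of type $E_7$ or $E_8$, with Lie algebra $\fh$, split maximal torus $T$ and root system $\Phi$. Fix a root basis, and let $\theta$ be the involution that acts trivially on $T$ and by $(-1)^j$ on the root spaces of height $j$. Put $G=(H^\theta)^\circ$, and write $\fh=\fg\oplus V$ for the decomposition into the $+1$ and $-1$ eigenspaces. Correspondingly $\Phi=\Phi_G\sqcup\Phi_V$, and both parts are stable under $\alpha\mapsto-\alpha$.

The group $G$ is split semisimple with maximal torus $T$, and acts faithfully on $V$. Its root system $\Phi_G$ has type $A_7$ or $D_8$. We have $\dim V=\#\Phi_V=n$ and $\#\Phi_V-\#\Phi_G=2r$. For $v=\sum_{\alpha\in\Phi_V}v_\alpha\in V$, put $\supp v=\{\alpha:v_\alpha\ne0\}$.

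A \emph{Cartan subspace} is a Cartan subalgebra of $\fh$ contained in $V$. The following facts go back to Kostant and Rallis \cite{KR}; for their form over a general field see \cite[\S\S2--3]{Tho13}.

\begin{theorem}\label{thm:invariants}
Let $\pi:V\to\operatorname{Spec}\Q[V]^G$ be the quotient map, and let $\Delta\in\Q[V]^G$ be the restriction of the discriminant of $\fh$.
\begin{enumerate}
\item A vector $v\in V$ is regular semisimple in $\fh$ if and only if $\Delta(v)\neq0$. In that case $\fz_\fh(v)$ is a Cartan subspace, and the fibre of $\pi$ through $v$ is a single geometric orbit.
\item All Cartan subspaces are geometrically $G$-conjugate, and the restriction of $\pi$ to each of them is a finite morphism.
\item The regular nilpotent elements of $V(k)$ form $m$ orbits under $G(k)$. Each such element $E$ lies in a unique $\mathfrak{sl}_2$-triple $(E,h,F)$ with $h\in\fg$ and $F\in V$. The \emph{Kostant section} $\kappa=E+(\fz_\fh(F)\cap V)$ maps isomorphically to the quotient under $\pi$, and its points have finite stabilizers in $G$.
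\end{enumerate}
\end{theorem}

\subsection{Curves and orbits}

The next statement collects Theorem 3.8, Corollaries 3.16 and 4.12, Proposition 4.13, Lemma 4.14 and Theorem 4.15 of \cite{Tho13}. Lemma 4.14 there matches the points at infinity with classes of regular nilpotent elements, and we apply Theorem 4.15 to each matched pair.

\begin{theorem}\label{thm:thorne}
One can identify $\operatorname{Spec}\Q[V]^G$ with $B_\Q$, in such a way that $c_i$ is homogeneous of degree $i$, and embed $X_\Q$ in $V$ over $B_\Q$. For $b\in B(k)$, the curve $X_b$ is smooth if and only if $\Delta(b)\ne0$. There are Kostant sections $\kappa^1,\dots,\kappa^m$ over $\Q$, one from each conjugacy class, with the following properties when $\Delta(b)\ne0$. Write $V_b=\pi^{-1}(b)$, and let $\kappa^i_b$ be the point of $\kappa^i$ above $b$.
\begin{enumerate}
\item We have $Z_G(v)\cong J_b[2]$ for all $v\in V_b(k)$.
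\item The inclusion $J_b[2]\cong Z_G(\kappa^i_b)\subset G$ gives a bijection
\[ \gamma_i:G(k)\backslash V_b(k)\longrightarrow\ker\big(H^1(k,J_b[2])\to H^1(k,G)\big), \]
compatible with extension of $k$, such that $\gamma_i(\kappa_b^i)=0$.
\item We have $\gamma_i(Q)=\delta(Q-P_i)$ for all $Q\in X_b(k)$.
\end{enumerate}
\end{theorem}

We put $\gamma=\gamma_1$. To a point $Q\in Y_b(k)$ we attach the orbit of $Q$ if $Q\in X_b(k)$, and the orbit of $\kappa^i_b$ if $Q=P_i$. The orbits obtained in this way, and their elements, are called \emph{soluble}.

\begin{lemma}\label{lem:infinity}
The map $\gamma$ sends the orbit attached to any $Q\in Y_b(k)$ to $\delta(Q-P_1)$. Hence the soluble orbits in $V_b(k)$ are in bijection with the image of $Y_b(k)$ in $J_b(k)/2J_b(k)$.
\end{lemma}

\begin{proof}
We must show that $\gamma(\kappa^i_b)=\delta(P_i-P_1)$. A local parameter at $P_i$ defines a point $Q\in X_b(K)$, where $K=k((z))$. The class $Q-P_i$ lies in the kernel of $J_b(k[[z]])\to J_b(k)$, which is 2-divisible. So $\gamma_i(Q)=0$, that is, $Q$ is $G(K)$-conjugate to $\kappa^i_b$. Over $K$ we therefore have
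\[ \gamma(\kappa^i_b)=\gamma(Q)=\delta(Q-P_1)=\delta(P_i-P_1). \]
The map $H^1(k,J_b[2])\to H^1(K,J_b[2])$ is injective, since $k$ is algebraically closed in $K$.
\end{proof}

\subsection{Reducible vectors}

A vector $v\in V(\Q)$ is \emph{irreducible} if $\Delta(v)\ne0$ and $v$ is not $G(\Q)$-conjugate to a point of a Kostant section. Otherwise it is \emph{reducible}.

\begin{lemma}\label{lem:reducible}
Let $v\in V(\Q)$ satisfy $\Delta(v)\neq0$, and let $S$ be any root basis of $\Phi$.
\begin{enumerate}
\item Each $\alpha\in S$ occurs with positive coefficient in some element of $\supp v$.
\item If $S\subset\Phi_V$ and every element of $\supp v$ has $S$-height at most 1, then $v$ is reducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the first assertion fails for $\alpha$, and let $\check\omega:\mathbb{G}_m\to T$ be the fundamental coweight dual to $\alpha$. Then $v_0=\lim_{t\to\infty}\check\omega(t)v$ exists, and $\Delta(v_0)=\Delta(v)\ne0$. But $v_0$ commutes with the non-zero element $d\check\omega(1)\in\fg$, contradicting $\fz_\fh(v_0)\subset V$.

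For the second assertion, let $\fh=\bigoplus\fh_j$ be the grading by $S$-height. Since $S\subset\Phi_V$, the odd pieces lie in $V$ and the even pieces lie in $\fg$. The first assertion gives $S\subset\supp v$. So $E=\sum_{\alpha\in S}v_\alpha$ is regular nilpotent, and $v-E$ has only negative odd degrees.

Complete $E$ to an $\mathfrak{sl}_2$-triple with $h\in\fh_0$ and $F\in\fh_{-1}$. Then $\fh_j=[E,\fh_{j-1}]\oplus(\fz_\fh(F)\cap\fh_j)$. If $j<0$ is odd and $u\in\fh_{j-1}$, then $\exp(u)\in G(\Q)$ adds $[u,E]$ to the component of $v$ in degree $j$, and fixes the components of higher degree. Using this for $j=-1,-3,\dots$ in turn, we move $v$ into $E+(\fz_\fh(F)\cap V)$.
\end{proof}

\subsection{An inequality for roots and weights}

Let $\fa=X_*(T)\otimes\R$. We identify $\fa$ with its dual using the Weyl-invariant inner product for which $(\alpha,\alpha)=2$ for all roots. For $\xi\in\fa$ we have
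\begin{equation}\label{eq:quadratic}
\sum_{\alpha\in\Phi_V}(\alpha,\xi)^2-\sum_{\beta\in\Phi_G}(\beta,\xi)^2=4(\xi,\xi).
\end{equation}
Indeed, the left side is invariant under the Weyl group of $G$, which acts irreducibly on $\fa$. It is therefore a multiple of $(\xi,\xi)$, and its trace is $2(\#\Phi_V-\#\Phi_G)=4r$.

\begin{lemma}\label{lem:cube}
Let $S$ be a root basis of $\Phi$, with positive roots $\Phi^+$ and half-sum of positive roots $\rho$. Suppose that $0\le(\alpha,\xi)\le1$ for all $\alpha\in S$, and that $\xi\notin\{0,\rho\}$. Then
\[ \sum_{\alpha\in\Phi^+}(\alpha,\xi)\big(1-(\alpha,\xi)\big)_+<2(\xi,\rho-\xi). \]
\end{lemma}

\begin{proof}
Let $\omega_i$ ($i\in S$) be the fundamental weights. Then $\rho=\sum\omega_i$, and $(\omega_i,\omega_j)>0$ for all $i,j$ because $\Phi$ is irreducible. The point $\xi=\sum a_i\omega_i$ lies in the cube $0\le a_i\le1$. The right side of the inequality minus the left side equals $\sum a_if_i(\xi)$, where
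\[ f_i(\eta)=2(\omega_i,\rho-\eta)-\sum_{\alpha\in\Phi^+}(\alpha,\omega_i)\big(1-(\alpha,\eta)\big)_+. \]
Some $a_i$ is positive, so it suffices to show that $f_i(\xi)>0$ for every $i$. Each $f_i$ is concave, so we examine the vertices of the cube.

These are the points $\eta_I=\rho-\sum_{j\in I}\omega_j$ with $I\subset S$. For $\alpha\in\Phi^+$, the number $(1-(\alpha,\eta_I))_+$ is 1 if $\alpha$ lies in the span of $I$, and 0 otherwise. Let $\rho_I$ be half the sum of the positive roots in this span. Then
\[ f_i(\eta_I)=2(\omega_i,\mu_I),\qquad\text{where }\mu_I=\sum_{j\in I}\omega_j-\rho_I. \]
If $\alpha\in I$, then $(\alpha,\mu_I)=0$. If $\alpha\in S-I$, then $(\alpha,\mu_I)=-(\alpha,\rho_I)\ge0$, with strict inequality when $\alpha$ is adjacent to $I$ in the Dynkin diagram. So $\mu_I$ is dominant, and is non-zero unless $I$ is $\emptyset$ or $S$. Thus $f_i\geq0$ at every vertex, and $f_i>0$ at every vertex other than $0$ and $\rho$.

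Finally, $\xi$ is a convex combination, with positive weights, of the vertices of the smallest face containing it. As $0$ and $\rho$ are not joined by an edge, this face has a vertex other than $0$ and $\rho$. Concavity gives $f_i(\xi)>0$.
\end{proof}

\begin{proposition}\label{prop:key}
There is a constant $c\in(0,1)$ with the following property. Let $v\in V(\Q)$ be irreducible, let $L>0$, and let $\xi\in\fa$ satisfy $(\alpha,\xi)\le L$ for all $\alpha\in\supp v$. Then
\[ \sum_{\alpha\in\Phi_V}\big((\alpha,\xi)-L\big)_+\le(1-c)\sum_{\beta\in\Phi_G}(\beta,\xi)_+. \]
\end{proposition}

\begin{proof}
By scaling we may take $L=1$. Write $A(\xi)$ for the sum on the left and $D(\xi)$ for the sum on the right. Choose a root basis $S$ of $\Phi$ for which $\xi$ is dominant, and use it to define $\Phi^+$, $\Phi_V^+$, $\Phi_G^+$ and $\rho$. The first part of Lemma \ref{lem:reducible} shows that
\begin{equation}\label{eq:cube}
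0\le(\alpha,\xi)\le1\quad\text{for all }\alpha\in S.
\end{equation}

\emph{Step 1: $A(\xi)\le D(\xi)$.} Let $s\ge0$. The operator $\ad v$ restricts to a map
\[ \bigoplus_{\alpha\in\Phi_V,\ (\alpha,\xi)<-s-1}\fh_\alpha\longrightarrow\bigoplus_{\beta\in\Phi_G,\ (\beta,\xi)<-s}\fh_\beta. \]
This map is injective, because its source consists of nilpotent elements and $\fz_\fh(v)$ consists of semisimple elements. Comparing dimensions and replacing each root by its negative, we get
\begin{equation}\label{eq:count}
\#\{\alpha\in\Phi_V:(\alpha,\xi)>s+1\}\le\#\{\beta\in\Phi_G:(\beta,\xi)>s\}.
\end{equation}
Integration over $s\geq0$ gives $A(\xi)\le D(\xi)$.

\emph{Step 2: the inequality is strict if $\xi\ne0$.} Suppose instead that $A(\xi)=D(\xi)$. Both sides of \eqref{eq:count} are right-continuous step functions of $s$, so they are equal for all $s\ge0$. Hence the positive numbers among the $(\alpha,\xi)-1$, for $\alpha\in\Phi_V$, are the same as those among the $(\beta,\xi)$, for $\beta\in\Phi_G$, counted with multiplicity. Summing $t(t+1)$ over these numbers $t$ gives
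\[ \sum_{\alpha\in\Phi_V^+}(\alpha,\xi)\big((\alpha,\xi)-1\big)_+=\sum_{\beta\in\Phi_G^+}\big((\beta,\xi)^2+(\beta,\xi)\big). \]
Now use the identity $t(t-1)_+=t^2-t+t(1-t)_+$ together with \eqref{eq:quadratic}. The result is
\[ \sum_{\alpha\in\Phi_V^+}(\alpha,\xi)\big(1-(\alpha,\xi)\big)_+=2(\rho,\xi)-2(\xi,\xi). \]
Extending the sum to $\Phi^+$ adds only non-negative terms. So \eqref{eq:cube} and Lemma \ref{lem:cube} force $\xi=\rho$, and $(\alpha,\xi)$ is the $S$-height of $\alpha$.

Equality in \eqref{eq:count} at $s=0$ now says that the number of roots in $\Phi_V^+$ of height greater than 1 is $\#\Phi_G^+=\#\Phi_V^+-r$. Therefore all $r$ simple roots lie in $\Phi_V$. Every element of $\supp v$ has height at most 1, so $v$ is reducible by Lemma \ref{lem:reducible}. This is a contradiction.

\emph{Step 3: uniformity.} The set of $\xi$ allowed for a given $v$ is closed, and it is bounded by \eqref{eq:cube}. On this set, with $0$ removed, the function $A/D$ is continuous, is less than 1, and vanishes near $0$. Its supremum is therefore less than 1. The set depends only on $\supp v$, for which there are finitely many possibilities.
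\end{proof}

\section{Measures and local orbits}

\subsection{Lattices and measures}

Let $V(\Z)$ be the lattice spanned by the root vectors $e_\alpha$, $\alpha\in\Phi_V$, of a Chevalley basis. Let $K_p\subset G(\Q_p)$ be the stabilizer of $V(\Z_p)$, an open compact subgroup. We normalize the Haar measures on $G(\Q_p)$, $V(\Q_p)$ and $B(\Q_p)$ so that $K_p$, $V(\Z_p)$ and $B(\Z_p)$ have volume 1. We give $V(\Z)$ covolume 1 in $V(\R)$, fix any Haar measure on $G(\R)$, and use product measures on adelic points. For $p\le\infty$ and a function $\phi\geq0$ on $V(\Q_p)$, put
\[ O_p(\phi,v)=\int_{G(\Q_p)}\phi(g^{-1}v)\,dg. \]
This depends only on the orbit of $v$.

\begin{lemma}\label{lem:measure}
There are constants $j_p>0$, with $j_p\le1$ for almost all primes $p$, having the following property. Let $\sigma:U\to V(\Q_p)$ be an analytic section of $\pi$ over an open set $U\subset B(\Q_p)$ on which $\Delta\neq0$. Then the map $G(\Q_p)\times U\to V(\Q_p)$ given by $(g,b)\mapsto g\sigma(b)$ is a local isomorphism, and pulls back $dv$ to $j_p\,dg\,db$.
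\end{lemma}

\begin{proof}
Fix a non-zero invariant top form $\omega_G$ on $G$ over $\Q$, and take the coordinate top forms on $V$ and $B$. Consider the complex
\[ 0\to\fg\xrightarrow{u\mapsto[u,v]}V\xrightarrow{d\pi}T_{\pi(v)}B\to0. \]
For $v\in\kappa^1$ it is exact, by Theorem \ref{thm:invariants} and a dimension count. By conjugation it is also exact when $\Delta(v)\ne0$. In either case, comparing the three forms gives a non-zero scalar $j(v)$, which is the Jacobian of the map in question when $v=\sigma(b)$.

On the affine space $\kappa^1$ the function $j$ is a polynomial without zeros, hence a constant in $\Q^\times$. It is also $G$-invariant, because $G$ has no non-trivial characters. So it takes this constant value wherever $\Delta\neq0$, and we may put $j_p=|j|_p\int_{K_p}|\omega_G|_p$. For almost all $p$ this equals $\#G(\F_p)/p^{\dim G}$, which is less than 1 by the order formula for a split semisimple group.
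\end{proof}

\subsection{Selmer elements and bounded denominators}

We extend $Y$ to a proper family over $B$, defined over $\Z$, by homogenizing the equation with a new variable $z$.
\begin{itemize}
\item In Case $\mathbf{E_7}$ we take a plane quartic. The locus $z=0$ consists of $P_1=[0:1:0]$ and $P_2=[1:0:0]$. At $P_1$ the functions $x,y$ have poles of orders $2,3$. At $P_2$ the function $x$ has a simple pole and $y$ is regular.
\item In Case $\mathbf{E_8}$ we take a sextic in which $x,y,z$ have weights $1,2,1$. The locus $z=0$ consists of $P_1=[1:0:0]$, where $x,y$ have poles of orders $3,5$.
\end{itemize}
The equations show that $Y\to B$ is smooth along the sections $P_i$, and that these pole orders hold in every fibre.

\begin{lemma}\label{lem:compact}
For each prime $p$ there is a compact set $C_p\subset V(\Q_p)$ such that, for all $b\in B(\Z_p)$ with $\Delta(b)\ne0$, an orbit in $V_b(\Q_p)$ is soluble if and only if it meets $C_p$. For almost all $p$ we have $C_p\subset V(\Z_p)$.
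\end{lemma}

\begin{proof}
Consider the points of the total space $Y(\Z_p)$ that are not congruent modulo $4p$ to a point of any section $P_i$. They form a compact subset $C'_p$ of $X(\Q_p)$, equal to $X(\Z_p)$ when $p$ is odd. Put $C_p=C_p'\cup\bigcup_i\kappa^i(B(\Z_p))$. The maps $X_\Q\to V$ and $\kappa^i:B_\Q\to V$ are given by polynomials with rational coefficients, so $C_p\subset V(\Z_p)$ for almost all $p$. Orbits meeting $C_p$ are soluble by definition.

For the converse, Lemma \ref{lem:infinity} reduces us to showing that if $Q\in Y_b(\Z_p)$ is congruent to $P_i$ modulo $4p$, then $Q-P_i\in2J_b(\Q_p)$. Both points lie in the smooth locus of $Y_b$ over $\Z_p$. By the N\'eron mapping property \cite[\S1.2]{BLR}, the map $R\mapsto R-P_i$ extends to a morphism from this locus to the N\'eron model of $J_b$. So $Q-P_i$ is a point of the formal group with coordinates in $4p\Z_p$. Doubling is given by $t\mapsto2t+(\text{higher terms})$, with coefficients in $\Z_p$. By Hensel's lemma it maps the points with coordinates in $2p\Z_p$ onto those with coordinates in $4p\Z_p$.
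\end{proof}

\begin{lemma}\label{lem:global}
Let $b\in\cF_0$. Each non-trivial element of $\Sel_2(Y_b)$ is the image under $\gamma$ of an irreducible orbit in $V_b(\Q)$ that is soluble over every $\Q_p$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:infinity}, the image $e\in H^1(\Q,G)$ of a Selmer element is trivial at every place. It suffices to show that $e$ is trivial, for the same lemma then shows that the resulting orbit is locally soluble, and is reducible only if the Selmer element is trivial.

Let $\mu$ be the kernel of the simply connected cover $\widetilde G\to G$. Since $G$ is split, $\mu$ is a product of groups $\mu_N$. The Hasse principle for the Brauer group shows that $e$ has trivial image in $H^2(\Q,\mu)$, so $e$ lifts to $H^1(\Q,\widetilde G)$. Over $\R$ this lift comes from $H^1(\R,\mu)$. As $H^1(\Q,\mu)\to H^1(\R,\mu)$ is surjective, we can adjust the lift so that it is trivial over $\R$. It is then trivial, because $H^1(\Q,\widetilde G)\to H^1(\R,\widetilde G)$ is bijective \cite[Theorem 6.6]{PR}.
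\end{proof}

\subsection{Real and $p$-adic conditions}

\begin{lemma}\label{lem:real}
There is a continuous function $\phi_\infty\ge0$ of compact support on $V(\R)$ such that $O_\infty(\phi_\infty,v)\ge1$ whenever $\Delta(v)\ne0$ and $\Ht(\pi(v))\le1$.
\end{lemma}

\begin{proof}
The Cartan subspaces defined over $\R$ are the real points of a homogeneous space for $G$, so they fall into finitely many $G(\R)$-orbits. The map $\pi$ is proper on each Cartan subspace. Hence a single compact set meets all the orbits in question. Take $\phi_\infty$ to be a large constant on a neighbourhood of this set.
\end{proof}

We next find curves that have few soluble orbits.

\begin{lemma}\label{lem:twist}
For infinitely many primes $p$ there is $b\in B(\Z_p)$ such that $\Delta(b)\ne0$, $X_b(\Z_p)\ne\emptyset$, and the number of soluble orbits in $V_b(\Q_p)$ is at most $\frac12\#J_b[2](\Q_p)$.
\end{lemma}

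\begin{proof}
Let $C$ be the projective curve $y^3=x^4+1$ in Case $\mathbf{E_7}$, and $y^3=x^5+x$ in Case $\mathbf{E_8}$. It is smooth over $\Z[1/6]$. Let $p>3$ be any prime that splits completely in the field of 2-torsion points of $\Jac C$, and put $\varpi=\sqrt p$ and $K=\Q_p(\varpi)$. Let $Z$ be the projective curve over $\Q_p$ given by
\[ y^3=p^2x^3(x+y)+1\quad(\text{Case }\mathbf{E_7}),\qquad y^3=x^5+p^6x\quad(\text{Case }\mathbf{E_8}), \]
and let $J$ be its Jacobian. We claim that $Z$ has good reduction $C_{\F_p}$ over $K$, and that $Z(\Q_p)$ reduces to at most four points.

In Case $\mathbf{E_7}$, put $x'=\varpi x$. The equation becomes $y^3z=x'^4+\varpi x'^3y+z^4$. At a $\Q_p$-point, $x'$ has odd valuation in $K$ and $y,z$ have even valuation, whenever they are non-zero. The reduction is therefore either $[1:0:0]$, which is not on $C$, or one of the four points with $x'=0$. In Case $\mathbf{E_8}$, the coordinates $x'=x/\varpi^3$ and $y'=y/\varpi^5$ give the equation of $C$. At a $\Q_p$-point $x'$ is not a unit, so the reduction is $(0,0)$ or the point at infinity. This proves the claim.

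The kernel of reduction on $J(K)$ is a pro-$p$ group. Its intersection with $J(\Q_p)$ is therefore 2-divisible. Hence $Z(\Q_p)$ gives at most four classes in $J(\Q_p)/2J(\Q_p)$, for any rational base point. On the other hand, $J[2](K)\cong(\Jac C)[2](\F_p)$ has dimension at least 6 over $\F_2$. The subspace $J[2](\Q_p)$ is the fixed space of an involution $\iota$, and $(\iota-1)^2=0$, so it has dimension at least 3. Thus $\#J[2](\Q_p)\ge8$.

It remains to realize $Z$ as a suitable $Y_b$. In Case $\mathbf{E_8}$ it is already in the form \eqref{E8}. In Case $\mathbf{E_7}$, replacing $y$ by $y-x$ gives
\[ y^3=p^2x^3y+x^3-3x^2y+3xy^2+1. \]
Translate $y$ to remove the term $x^3$, translate $x$ to remove the term $x^2y$, and replace $y$ by $py$. After division by $p^3$ the equation has the form \eqref{E7}. In either case $X_b(\Q_p)\ne\emptyset$, since $P_1$ is a smooth rational point of $Y_b$. The families are homogeneous for positive weights on $x$, $y$ and the $c_i$. Scaling by a high power of $p$ therefore makes both $b$ and a chosen affine point integral.
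\end{proof}

\begin{proposition}\label{prop:local}
There is an infinite set $\mathcal P$ of primes with the following property. For each $p\in\mathcal P$ there are a non-empty open compact set $U_p\subset B(\Z_p)$ and a locally constant function $\phi_p\ge0$ of compact support on $V(\Q_p)$ such that:
\begin{enumerate}
\item $\Delta(b)\ne0$ and $X_b(\Z_p)\ne\emptyset$ for all $b\in U_p$;
\item $O_p(\phi_p,v)\ge1$ for all soluble $v$ with $\pi(v)\in U_p$;
\item $\int\phi_p\le\frac12\vol(U_p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $p$ and $b_0$ as in Lemma \ref{lem:twist}, with $j_p\le1$. Let $v_1,\dots,v_s$ represent the soluble orbits above $b_0$, and put $N=\#J_{b_0}[2](\Q_p)\ge2s$. Choose analytic sections $\sigma_i$ of $\pi$ on an open compact neighbourhood $U$ of $b_0$, with $\sigma_i(b_0)=v_i$. If $U$ is small enough, then the first condition holds on $U$ by the implicit function theorem, and $\#J_b[2](\Q_p)=N$ for all $b\in U$. By Lemma \ref{lem:measure} we may also assume that each map $(g,b)\mapsto g\sigma_i(b)$ is injective on $K\times U$, for some open compact subgroup $K\subset G(\Q_p)$.

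The set $W=\bigcup_iG(\Q_p)\sigma_i(U)$ is open and contains $C_p\cap V_{b_0}(\Q_p)$. So $\pi(C_p-W)$ is a compact set not containing $b_0$. Let $U_p\subset U$ be an open compact neighbourhood of $b_0$ disjoint from it. By Lemma \ref{lem:compact}, every soluble orbit above a point $b\in U_p$ contains some $\sigma_i(b)$. Define
\[ \phi_p=\frac{1}{N\vol(K)}\sum_{i=1}^s\mathbf 1_{K\sigma_i(U_p)}. \]
The stabilizer of $\sigma_i(b)$ in $G(\Q_p)$ has order $N$ and meets $K$ trivially, so $O_p(\phi_p,\sigma_i(b))\ge1$. Lemma \ref{lem:measure} gives $\int\phi_p=j_p\vol(U_p)s/N\le\frac12\vol(U_p)$.
\end{proof}

The last two lemmas of this section are needed only for Theorem \ref{thm:points}.

\begin{lemma}\label{lem:two}
There is a non-empty open compact set $U_2\subset B(\Z_2)$ such that, for all $b\in U_2$, we have $\Delta(b)\ne0$, $X_b(\Z_2)\ne\emptyset$, and $Q-P_i\notin2J_b(\Q_2)$ for all $Q\in X_b(\Z_2)$ and all $i$.
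\end{lemma}

\begin{proof}
Consider the following member $C$ of the family over $\F_2$, together with two functions $f$ and $u$ on it. (The first curve is the one used in \cite{RT}.)
\[
\begin{array}{c|c|c}
 & \text{Case }\mathbf{E_7} & \text{Case }\mathbf{E_8}\\ \hline
C & y^3=x^3y+y+1 & y^3=x^5+xy+x^2+1\\
\text{affine $\F_2$-points} & (1,1) & (0,1)\\
f & xy^2 & (x^3+1)y\\
u & y^2/x+y^2/x^2 & y^2/x\\
u^2+u+f & y^2/x^4+y/x^2+y/x^4 & y/x^2
\end{array}
\]
To check the last row, multiply the equation of $C$ by $y$ and substitute for $y^4$ in $u^2$.

Both curves are smooth. In the first case a singular point would satisfy $x^2y=0$ and $y^2=x^3+1$. As $y\neq0$ on $C$, it would be $(0,1)$, which is not on $C$. In the second case a singular point would satisfy $x=y^2$ and $y=x^4$. Then $x\in\F_8$ would be a root of the irreducible quintic $x^5+x^2+1$, which is impossible.

The double cover $w^2+w=f$ is \'etale over the affine curve. It is inert at the affine $\F_2$-point $\overline Q$, since $f(\overline Q)=1$. The function $u^2+u+f$ vanishes at each $P_i$, so replacing $w$ by $w+u$ shows that the cover is \'etale and split there. By Artin reciprocity, this everywhere unramified cover defines a homomorphism $\Pic(C)\to\Z/2\Z$ that sends $\overline Q$ to 1 and each $P_i$ to 0. So $\overline Q-P_i$ is not divisible by 2 in $\Pic(C)$.

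Let $U_2$ be the set of $b$ whose equation reduces to that of $C$. For such $b$ the curve $Y_b$ is smooth over $\Z_2$, and $\overline Q$ lifts by Hensel's lemma. Every $Q\in X_b(\Z_2)$ reduces to $\overline Q$, so the last assertion follows by applying the reduction homomorphism $J_b(\Q_2)\to\Pic(C)$.
\end{proof}

\begin{lemma}\label{lem:soluble}
For every prime $p$, there is a non-empty open compact subset of $B(\Z_p)$ on which $X_b(\Z_p)\ne\emptyset$. For all sufficiently large $p$ one can take $B(\Z_p)$ itself.
\end{lemma}

\begin{proof}
By Hensel's lemma it is enough to find a smooth $\F_p$-point on the reduction of $X_b$. If the constant term of the equation is divisible by $p$ and the coefficient of the monomial $y$ is a unit, then $(0,0)$ is such a point. This proves the first assertion.

For any $b\in B(\Z_p)$, the reduction of $Y_b$ is smooth at the rational point $P_1$. The component through $P_1$ is therefore geometrically irreducible, and generically contained in the smooth locus. Its affine part is a plane curve of degree at most 5, so it has $p+O(\sqrt p)$ rational points by the Weil bound. By B\'ezout's theorem only $O(1)$ of these are singular points of the fibre. The implied constants are absolute.
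\end{proof}

\section{Counting orbits}

Let $\phi=\prod_{p\le\infty}\phi_p$ be a function on $V(\A)$ whose factors are non-negative and of compact support. We assume that $\phi_\infty$ is continuous, that $\phi_p$ is locally constant for $p<\infty$, and that $\phi_p=\mathbf 1_{V(\Z_p)}$ for almost all $p$. For $\lambda\ge1$, let $N(\phi,\lambda)$ be the number of $G(\Q)$-orbits of irreducible vectors $v\in V(\Q)$ such that
\[ O_\infty(\phi_\infty,v/\lambda)\ge1\quad\text{and}\quad O_p(\phi_p,v)\ge1\text{ for all primes }p. \]
Put $[G]=G(\Q)\backslash G(\A)$, a space of finite volume.

\begin{theorem}\label{thm:count}
We have
\[ \limsup_{\lambda\to\infty}\lambda^{-n}N(\phi,\lambda)\le2^8\vol([G])\int_{V(\A)}\phi. \]
\end{theorem}

We use reduction theory in the following form \cite[Chapters 4 and 5]{PR}. Fix a system of positive roots $\Phi_G^+$ for $G$, with sum $2\rho_G$. There are a compact set $\Omega\subset G(\A)$ and a translate $\fa^+\subset\fa$ of the dominant chamber of $G$ such that, for measurable functions $f\geq0$ on $[G]$ and $f_0\geq0$ on $\fa^+$,
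\begin{equation}\label{eq:siegel}
f(\exp(\xi)\omega)\le f_0(\xi)\ \text{ on }\fa^+\times\Omega\quad\Longrightarrow\quad\int_{[G]}f\ll\int_{\fa^+}f_0(\xi)e^{-(2\rho_G,\xi)}\,d\xi.
\end{equation}
Here $\exp(\xi)$ lies in $T(\R)$. This is the covering of $[G]$ by a Siegel set, combined with the formula for Haar measure in Iwasawa coordinates.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $\phi_\lambda$ be obtained from $\phi$ by replacing $\phi_\infty(v)$ by $\phi_\infty(v/\lambda)$. Define a function on $[G]$ by
\[ \Theta_\lambda(g)=\lambda^{-n}\sum_{v\in V(\Q)\text{ irreducible}}\phi_\lambda(g^{-1}v). \]
By unfolding, the orbit of $v$ contributes
\[ \frac{\lambda^{-n}}{\#Z_G(v)(\Q)}\int_{G(\A)}\phi_\lambda(g^{-1}v)\,dg \]
to the integral of $\Theta_\lambda$. The stabilizer has order at most $2^8$, by Theorem \ref{thm:thorne}. For an orbit counted by $N(\phi,\lambda)$, the integral over $G(\A)$ is at least 1. Hence
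\[ \lambda^{-n}N(\phi,\lambda)\le2^8\int_{[G]}\Theta_\lambda. \]

Fix $g$, and extend the sum defining $\Theta_\lambda(g)$ to all of $V(\Q)$. The finite part of $\phi(g^{-1}v)$ is a linear combination of indicator functions of cosets of a lattice. So the extended sum is a combination of Riemann sums, and it tends to $\int\phi(g^{-1}v)\,dv=\int\phi$. Thus $\limsup_\lambda\Theta_\lambda(g)\le\int\phi$. By the reverse form of Fatou's lemma, it remains only to show that $\sup_{\lambda\ge1}\Theta_\lambda$ is integrable.

Let $g=\exp(\xi)\omega$ with $\xi\in\fa^+$ and $\omega\in\Omega$. By compactness there are integers $M,R\ge2$, depending only on $\phi$ and $\Omega$, such that $\phi_\lambda(g^{-1}v)\ne0$ implies that $Mv\in V(\Z)$ and that the $\alpha$-coordinate of $v$ has absolute value at most $R\lambda e^{(\alpha,\xi)}$. Put $L=\log(MR\lambda)$. Then the $\alpha$-coordinate of $Mv$ is an integer of absolute value at most $e^{L+(\alpha,\xi)}$. The number of such $v$ is at most
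\[ 3^n\exp\Big(\sum_{\alpha\in\Phi_V}\big(L+(\alpha,\xi)\big)_+\Big)=3^ne^{nL}\exp\Big(\sum_{\alpha\in\Phi_V}\big((\alpha,-\xi)-L\big)_+\Big), \]
where we have used $t_+=t+(-t)_+$ and $\sum_{\alpha\in\Phi_V}\alpha=0$.

If $\Theta_\lambda(g)\ne0$, then one of these vectors $v$ is irreducible. A non-zero integer has absolute value at least 1, so $(\alpha,-\xi)\le L$ for all $\alpha\in\supp v$. Proposition \ref{prop:key}, applied to $-\xi$, bounds the last sum by
\[ (1-c)\sum_{\beta\in\Phi_G^+}|(\beta,\xi)|\le(1-c)(2\rho_G,\xi)+O(1). \]
Therefore $\Theta_\lambda(g)\ll e^{(1-c)(2\rho_G,\xi)}$, uniformly in $\lambda$, $\xi$ and $\omega$. Since $2\rho_G$ is a positive combination of all the simple roots of $G$, the integral $\int_{\fa^+}e^{-c(2\rho_G,\xi)}\,d\xi$ converges. By \eqref{eq:siegel}, $\sup_\lambda\Theta_\lambda$ is integrable.
\end{proof}

\section{Applications to Selmer sets and integral points}

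For $b\in\cF_0$, let $\nu(b)$ be the number of non-trivial elements of $\Sel_2(Y_b)$. Both theorems of the introduction follow from the next result.

\begin{proposition}\label{prop:final}
Let $\cF'\subset\cF_0$ be defined by congruence conditions at a finite set $\Sigma'$ of primes. There is a constant $C$, depending on $\cF'$, with the following property. Let $\Sigma\subset\mathcal P-\Sigma'$ be any finite set, and let $\cF\subset\cF'$ be defined by the further conditions $b\in U_p$ of Proposition \ref{prop:local} for $p\in\Sigma$. Then
\[ \limsup_{a\to\infty}\frac1{\#\cF(a)}\sum_{b\in\cF(a)}\nu(b)\le C\,2^{-\#\Sigma}. \]
\end{proposition}

\begin{proof}
Take $\phi_\infty$ from Lemma \ref{lem:real}, and take $\phi_p$ from Proposition \ref{prop:local} for $p\in\Sigma$. For each other prime, let $\phi_p$ be the indicator function of $p^{-e_p}V(\Z_p)$, where $e_p\ge0$ is minimal such that this lattice contains $C_p$. Almost all the $e_p$ are zero. The lattice is stable under $K_p$, so $O_p(\phi_p,v)\ge1$ whenever the orbit of $v$ meets $C_p$. Moreover
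\[ \int_{V(\A)}\phi\le C_0\,2^{-\#\Sigma}\prod_{p\in\Sigma}\vol(U_p), \]
with $C_0$ independent of $\Sigma$.

Put $\lambda=a^{1/d}$. By Lemmas \ref{lem:compact}, \ref{lem:global} and \ref{lem:real} and Proposition \ref{prop:local}, the non-trivial Selmer elements for $b\in\cF(a)$ give distinct orbits counted by $N(\phi,\lambda)$. So $\sum_{b\in\cF(a)}\nu(b)\le N(\phi,\lambda)$.

The condition $\Ht(b)<a$ defines the box $|c_i|<\lambda^i$, in which the hypersurface $\Delta=0$ has $o(\lambda^n)$ integral points. Hence
\[ \#\cF(a)\sim2^r\lambda^n\prod_{p\in\Sigma'\cup\Sigma}\vol(U_p), \]
where the sets $U_p$ for $p\in\Sigma'$ are those defining $\cF'$. The result now follows from Theorem \ref{thm:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selmer}]
We have $\#\Sel_2(Y_b)\le m+\nu(b)$. For the first part, apply Proposition \ref{prop:final} with $\Sigma=\emptyset$. For the second, take $\cF'=\cF_0$ and choose $\Sigma$ so large that $C2^{-\#\Sigma}<\epsilon$. This bounds the average, and it also bounds the upper density of the set of $b$ with $\nu(b)\geq1$.
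\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Define $\cF'$ by the condition of Lemma \ref{lem:two} at the prime 2, and by the conditions of Lemma \ref{lem:soluble} at the finitely many odd primes where one is needed. Then $X_b(\Z_p)\ne\emptyset$ for all $b\in\cF'$ and all $p$. Choose $\cF\subset\cF'$ as in Proposition \ref{prop:final}, with $C2^{-\#\Sigma}<\epsilon$. The $b$ with $\nu(b)=0$ then have lower density greater than $1-\epsilon$ in $\cF$.

Let $b$ be one of them, and suppose that $Q\in X_b(\Z_{(2)})$. The class $\delta(Q-P_1)$ lies in $\Sel_2(Y_b)$, so it equals $\delta(P_i-P_1)$ for some $i$. Then $Q-P_i\in2J_b(\Q)$, contrary to Lemma \ref{lem:two}. Hence $X_b(\Z_{(2)})=\emptyset$.
\end{proof}

\end{document}
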